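\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\mor}{Mor}
\DeclareMathOperator{\inj}{Inj}
\DeclareMathOperator{\syl}{Syl}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathcal F}
\newcommand{\Lk}{\mathcal L}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Exotic fusion systems are realised by crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

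\begin{abstract}
We prove that every fusion system on a finite $p$-group $S$ is the fusion system of a crystallographic group in which each finite subgroup is conjugate into $S$. In particular, every exotic fusion system comes from a block of a virtually abelian group. We realise linking systems in the same way, and show that soluble groups give no exotic systems.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite $p$-group $S$. There are two classical sources of saturated fusion systems on $S$: finite groups with Sylow $p$-subgroup $S$, and blocks of finite groups with defect group $S$. A saturated system is called realisable if it comes from the first source, and exotic otherwise. It is called block-exotic if it does not come from the second. The search for an algebraic origin of the exotic systems has been guided by the following

\begin{conj}\label{conj}
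No exotic fusion system is the fusion system of a block of a finite group.
\end{conj}

The conjecture was verified for the Solomon systems by Kessar \cite{kessar} and Craven \cite{craven}, for the Ruiz--Viruel systems by Kessar and Stancu \cite{ks}, and for the $27$ exotic Parker--Semeraro systems \cite{ps} by Serwene \cite{serwene}. Further families are treated in \cite{serwene2,ll}. These results raise the question of how far one has to move away from finite groups before exotic systems appear, in groups or in their blocks. To make this precise we need a notion of Sylow subgroup for infinite groups.

\begin{defi}
A $p$-subgroup $S$ of a group $G$ is a Sylow $p$-subgroup if every finite $p$-subgroup of $G$ is conjugate to a subgroup of $S$.
\end{defi}

Leary and Stancu \cite{ls} realised every fusion system, and Robinson \cite{robinson} every saturated one, by a virtually free group with Sylow $p$-subgroup $S$. Park \cite{park1,park2} realised every fusion system inside a finite group, at the cost of the Sylow condition. On the other hand, Broto, Levi and Oliver \cite{blo} showed that locally finite groups with Sylow $p$-subgroup $S$ give no exotic systems. To our knowledge, no exotic system has been realised on a Sylow subgroup of an amenable group.

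Our main result is that one abelian normal subgroup is always enough. Recall that a crystallographic group of dimension $n$ is a discrete cocompact group of isometries of $\mathbb R^n$. Equivalently, it is a group with a self-centralising normal subgroup $\Z^n$ of finite index, see \cite{charlap}.

\begin{theorem}\label{main}
Let $\F$ be a fusion system on a finite $p$-group $S$, saturated or not. There is a crystallographic group $G\geq S$ such that every finite subgroup of $G$ is conjugate to a subgroup of $S$, and $\F=\F_S(G)$.
\end{theorem}

The group algebra of such a group is Noetherian and is a finitely generated module over its centre. The usual definitions of blocks and Brauer pairs apply to it, see Section 2, and we obtain the following.

\begin{theorem}\label{blocks}
Let $\F$ and $G$ be as in Theorem $\ref{main}$, and let $k$ be a field of characteristic $p$.\\
$(a)$ The algebra $kG$ has a single block $b$. The maximal $b$-Brauer pairs are the conjugates of $(S,1)$, and $\F_{(S,1)}(G,b)=\F$.\\
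$(b)$ A finite subgroup $Q\leq G$ is conjugate to $S$ if and only if every $kG$-module has a finite resolution by relatively $Q$-projective modules which splits over $kQ$.
\end{theorem}

Part $(b)$ says that $S$ is also a defect group in the sense of relative projectivity. We do not decide Conjecture \ref{conj}, which concerns finite groups. Theorem \ref{blocks} shows that its conclusion fails for every exotic system once virtually abelian groups are admitted. For odd $p$, it also follows that every exotic system comes from the principal block of a disconnected reductive group over $\mathbb Q_2$, see Corollary \ref{local} and the end of Section 5.

In a finite group, the centraliser of a centric subgroup $P$ is $Z(P)\times O_{p'}(C_G(P))$, and factoring out the second factor gives the linking system. This has an exact counterpart here.

\begin{theorem}\label{linking}
Let $\F$ be saturated, with centric linking system $\Lk$. The group $G$ in Theorem $\ref{main}$ can be chosen to induce $\Lk$. For $\F$-centric $P,Q$ we then have $C_G(P)=Z(P)\times\theta(P)$ with $\theta(P)$ torsion-free, and $\mor_\Lk(P,Q)=N_G(P,Q)/\theta(P)$.
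\end{theorem}

Descriptions of this kind were given for infinite amalgams by Aschbacher and Chermak \cite{ac} and by Libman and Seeliger \cite{libsee}. In the course of the proof we show that every linking system is induced by a finite group, which extends Park's theorem from fusion systems to linking systems.

The method also applies to infinite $p$-groups, for example to the discrete $p$-toral groups underlying $p$-compact groups.

\begin{theorem}\label{infinite}
Let $S$ be a countable locally finite $p$-group and $\F$ a fusion system on its finite subgroups. There is a group $G\geq S$ whose finitely generated subgroups are virtually abelian, such that every finite subgroup of $G$ is conjugate into $S$ and $\F=\F_S(G)$.
\end{theorem}

Our last result limits possible improvements of Theorem \ref{main}. Following \cite{serwene}, we call $\F$ reduction simple if $1$ and $S$ are its only strongly closed subgroups.

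\begin{theorem}\label{sharp}
Let $G$ be a group with a finite Sylow $p$-subgroup $S$ such that $\F=\F_S(G)$ is saturated and exotic.\\
$(a)$ $G$ is not soluble.\\
$(b)$ If $A\cong\Z^n$ is a normal subgroup of finite index in $G$, then $S$ acts non-trivially on $A$. If $\F$ is reduction simple, then $S$ acts faithfully on $A$.
\end{theorem}

Section 2 collects definitions and quoted results. In Section 3 we pass from a fusion or linking system to a finite group in which $S$ need not be a Sylow subgroup. In Section 4 we remove the unwanted finite subgroups by a lattice extension and prove Theorems \ref{main}, \ref{linking} and \ref{infinite}. Section 5 contains the proof of Theorem \ref{blocks}. In Section 6 we prove Theorem \ref{sharp} and return to the Parker--Semeraro systems. None of the proofs uses the classification of finite simple groups.

\section{Background and quoted results}

For subgroups $P,Q$ of a group $G$, put $N_G(P,Q)=\{g\in G\mid gPg^{-1}\leq Q\}$. Let $\homo_G(P,Q)$ be the set of maps $c_g\colon x\mapsto gxg^{-1}$ with $g\in N_G(P,Q)$.

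\begin{defi}
A fusion system on a locally finite $p$-group $S$ is a category $\F$, whose objects are the finite subgroups of $S$, such that\\
$(i)$ $\homo_S(P,Q)\subseteq\homo_\F(P,Q)\subseteq\inj(P,Q)$ for all objects $P,Q$,\\
$(ii)$ every morphism is an $\F$-isomorphism followed by an inclusion.\\
For $G\geq S$, the fusion system with morphism sets $\homo_G(P,Q)$ is denoted by $\F_S(G)$.
\end{defi}

Saturation is only considered for finite $S$, and is never assumed tacitly. We refer to \cite[Part I]{ako} for this notion, for strongly closed, normal, centric and radical subgroups, and for the largest normal subgroup $O_p(\F)$.

\begin{theorem}\label{fusionfacts}
\cite[I.3.6, I.4.6, III.5.10]{ako} Let $\F$ be a saturated fusion system on $S$.\\
$(a)$ Every morphism of $\F$ is a composite of restrictions of automorphisms of centric radical subgroups.\\
$(b)$ A subgroup with a central series consisting of strongly closed subgroups is normal in $\F$.\\
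$(c)$ If $C_S(O_p(\F))\leq O_p(\F)$, then $\F$ is realisable.
\end{theorem}

Given a set $\Delta$ of subgroups of $G$, let $\mathcal T_\Delta(G)$ be the category with object set $\Delta$ and morphism sets $N_G(P,Q)$. A linking system associated to a saturated $\F$ is a finite category $\Lk$ with functors
$$\mathcal T_\Delta(S)\xrightarrow{\ \delta\ }\Lk\xrightarrow{\ \pi\ }\F.$$
Its object set $\Delta$ contains the centric radical subgroups and is closed under $\F$-conjugacy and overgroups. It is called centric if $\Delta$ is the set of centric subgroups. We write $\iota$ for the morphisms $\delta(1)\colon P\to Q$, where $P\leq Q$. We need the following properties, see \cite[Definition III.4.1]{ako} and \cite[Proposition 4]{oliver}.

\begin{itemize}
\item[(L1)] Both functors fix objects. On morphism sets, $\delta$ is injective, $\pi$ is surjective and $\pi\delta(s)=c_s$.
\item[(L2)] If $\psi\in\mor_\Lk(P,Q)$ and $x\in P$, then $\psi\circ\delta(x)=\delta(\pi(\psi)(x))\circ\psi$.
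\item[(L3)] Every morphism $\psi\colon P\to Q$ is a monomorphism, and it is an isomorphism if $\pi(\psi)$ is. If $P_0\leq P$ and $Q_0\leq Q$ are objects with $\pi(\psi)(P_0)\leq Q_0$, there is a unique morphism $\psi_0\colon P_0\to Q_0$, the restriction of $\psi$, with $\iota\circ\psi_0=\psi\circ\iota$.
\item[(L4)] If $P$ is centric, the kernel of $\aut_\Lk(P)\to\aut_\F(P)$ is $\delta(Z(P))$.
\end{itemize}

\begin{defi}
A group $G\geq S$ induces $\Lk$ if $\F_S(G)=\F$ and there is a functor $\sigma\colon\mathcal T_\Delta(G)\to\Lk$ which extends $\delta$, is surjective on morphism sets and satisfies $\pi\sigma(g)=c_g$. We then write $\theta(P)$ for the kernel of $N_G(P)\to\aut_\Lk(P)$.
\end{defi}

The groups $\theta(P)$ form a signaliser functor in the sense of \cite{ac}.

Next we recall some facts about infinite groups. Let $\varphi_i\colon P_i\to Q_i$ be a finite family $\Phi$ of isomorphisms between subgroups of a finite group $S$, repetitions allowed, and put
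$$\Gamma(S,\Phi)=\langle S,\ t_i\mid t_ixt_i^{-1}=\varphi_i(x)\text{ for }x\in P_i\rangle .$$
This is the fundamental group of a graph of groups with one vertex group $S$. A pinch is a word $t_ixt_i^{-1}$ with $x\in P_i$, or $t_i^{-1}yt_i$ with $y\in Q_i$.

\begin{theorem}\label{groupfacts}
$(a)$ \cite[IV.2]{lys} The group $S$ embeds in $\Gamma(S,\Phi)$. A word $s_mu_m\cdots u_1s_0$ with $m\geq1$, $s_j\in S$ and $u_j\in\{t_i^{\pm1}\}$ which represents $1$ contains a pinch.\\
$(b)$ \cite[I.5, II.2.6]{serre} The fundamental group $\Gamma$ of a finite graph of finite groups is finitely generated and has a free normal subgroup of finite index. It acts on a tree, preserving an orientation of the edges, and the vertex stabilisers are the conjugates of the vertex groups.\\
$(c)$ \cite{hall} Every finitely generated subgroup of such a group $\Gamma$ is closed in the profinite topology.\\
$(d)$ \cite{neumann} In a finitely generated group with finite conjugacy classes, the elements of finite order form a finite normal subgroup with free abelian quotient.
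\end{theorem}

Part $(c)$ is Hall's theorem for free groups, which passes to overgroups of finite index.

Finally, let $k$ be a field of characteristic $p$ and $G$ a finitely generated virtually abelian group. For a finite $p$-subgroup $Q$, truncation gives an algebra homomorphism $\br_Q\colon(kG)^Q\to kC_G(Q)$. The following is the standard definition, with the word finite applied only to the $p$-subgroups.

\begin{defi}
A block of $kG$ is a primitive idempotent $b$ of $Z(kG)$. A $b$-Brauer pair is a pair $(Q,e)$, where $Q$ is a finite $p$-subgroup and $e$ is a block of $kC_G(Q)$ with $\br_Q(b)e=e$.\\
Write $(Q,f)\unlhd(R,e)$ if $Q\unlhd R$, $f$ is $R$-stable and $\br_R(f)e=e$, and let $\leq$ be the transitive closure of $\unlhd$. For a maximal pair $(S,e)$, the morphisms of $\F_{(S,e)}(G,b)$ are the maps $c_g\colon Q\to R$ with ${}^g(Q,e_Q)\leq(R,e_R)$, where $(Q,e_Q),(R,e_R)\leq(S,e)$.
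\end{defi}

\section{Reduction to finite groups}

Let $\F$ be a fusion system on a finite $p$-group $S$. Choose a family $\Phi$ of isomorphisms in $\F$ such that every morphism of $\F$ is a composite of restrictions of members of $\Phi$, their inverses and inner automorphisms of $S$. We say that $\Phi$ generates $\F$, and put $\Gamma=\Gamma(S,\Phi)$.

Let $a_m\cdots a_1$ be a word in the letters $s\in S$ and $t_i^{\pm1}$, and let $R\leq S$. Put $R_0=R$ and $R_j=a_jR_{j-1}a_j^{-1}$. We call the word admissible at $R$ if $R_{j-1}\leq P_i$ whenever $a_j=t_i$, and $R_{j-1}\leq Q_i$ whenever $a_j=t_i^{-1}$. In this case all the $R_j$ lie in $S$. The following lemma is in essence due to Leary and Stancu \cite{ls}.

\begin{lemma}\label{words}
If $R\leq S$ and $g\in N_\Gamma(R,S)$, then $g$ is represented by a word admissible at $R$. In particular, $\F_S(\Gamma)=\F$.
\end{lemma}

\textit{Proof}. Write $g=s_mu_m\cdots u_1s_0$ without pinches and use induction on $m$, the case $m=0$ being clear. Let $m\geq1$, $x\in R$ and $y=gxg^{-1}\in S$. The word
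$$(y^{-1}s_m)u_m\cdots u_1(s_0xs_0^{-1})u_1^{-1}\cdots u_m^{-1}s_m^{-1}$$
represents $1$, so it contains a pinch. This can only be $u_1(s_0xs_0^{-1})u_1^{-1}$. As $x$ was arbitrary, $u_1s_0$ is admissible at $R$. Now apply the inductive hypothesis to $s_mu_m\cdots u_2s_1$ and the conjugate of $R$ by $u_1s_0$. \hfill$\square$\\

A finite quotient of $\Gamma$ may have more fusion than $\Gamma$. The next result shows that one further elementary abelian layer prevents this. It is a Smith theory argument on graphs, related to the conjugacy separability of virtually free groups \cite{dyer}. For a group $N$, put $N^*=[N,N]N^p$.

\begin{prop}\label{smith}
Let $\Gamma$ be the fundamental group of a finite graph of finite groups, one of whose vertex groups is a $p$-group $S$. Let $N$ be a free normal subgroup of finite index. If $R\leq S$ and $g\in\Gamma$ satisfy $gRg^{-1}\leq SN^*$, then there is $h\in gN$ such that
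$$hxh^{-1}\in S\quad\text{and}\quad hxh^{-1}\equiv gxg^{-1}\bmod N^*\qquad\text{for all }x\in R.$$
Consequently $K=\Gamma/N^*$ is a finite group, the vertex groups embed in $K$, and $\F_S(K)=\F_S(\Gamma)$.
\end{prop}

\textit{Proof}. Let $X$ be the tree of $\Gamma$ and $v$ a vertex with stabiliser $S$. The group $N$ acts freely on $X$, so $X$ is the universal cover of the graph $Y=N\backslash X$. Hence $N/N^*=H_1(Y;\mathbb F_p)$, which is the group of cycles in $C_1(Y;\mathbb F_p)$. We denote images in $Y$ by bars.

Put $w=g^{-1}v$, and let $c\in C_1(Y;\mathbb F_p)$ be the image of the path from $v$ to $w$. Let $x\in R$. Then $xv=v$, and the hypothesis gives $xw=n_xw$ for some $n_x\in N^*$. So $xc-c$ is the image of the path from $w$ to $n_xw$. This cycle is the class of $n_x$ in $N/N^*$, which is zero. Thus $c$ is $R$-invariant.

Let $Y_0$ be the component of the fixed subgraph $Y^R$ containing $\bar v$. Let $f\colon C_0(Y;\mathbb F_p)\to\mathbb F_p$ be the sum of the coefficients of the vertices of $Y_0$. The function $e\mapsto f(\partial e)$ on edges is constant on $R$-orbits, and it vanishes on edges fixed by $R$. All other orbits have length divisible by $p$. Since $c$ is invariant, we get
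$$f(\bar w)-f(\bar v)=f(\partial c)=0.$$
Therefore $\bar w\in Y_0$.

Choose a path in $Y_0$ from $\bar v$ to $\bar w$ and lift it to a path in $X$ starting at $v$. By uniqueness of lifts, $R$ fixes the lifted path. Its endpoint is $nw=ng^{-1}v$ for some $n\in N$, so $h=gn^{-1}$ satisfies $hRh^{-1}\leq S$. For $x\in R$, let $s\in S$ be congruent to $gxg^{-1}$ modulo $N^*$. Then $hxh^{-1}\equiv s$ modulo $N$, and $S\cap N=1$ gives $hxh^{-1}=s$.

This proves the first assertion, which gives $\F_S(K)=\F_S(\Gamma)$. The group $K$ is finite because $N$ is finitely generated, and the vertex groups embed because $N$ is torsion-free. \hfill$\square$\\

Together with Lemma \ref{words}, this gives another proof of Park's theorem \cite{park2} that $\F=\F_S(K)$ for some finite group $K\geq S$. We need two refinements of that theorem.

\begin{theorem}\label{finitelinking}
Every linking system $\Lk$ associated to a saturated fusion system $\F$ on $S$ is induced by a finite group $K\geq S$.
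\end{theorem}

\textit{Proof}. Let $\Phi$ be the family of the maps $\pi(\psi)$, indexed by the isomorphisms $\psi$ of $\Lk$. It generates $\F$ by Theorem \ref{fusionfacts}$(a)$ and (L1). We first show that $\Gamma=\Gamma(S,\Phi)$ induces $\Lk$, compare \cite{libsee}.

Let $R\in\Delta$ and let $w=a_m\cdots a_1$ be admissible at $R$. To the letter $a_j$ we attach an isomorphism $R_{j-1}\to R_j$ in $\Lk$. This is $\delta(s)$ if $a_j=s\in S$, and the restriction of $\psi^{\pm1}$ if $a_j=t_\psi^{\pm1}$. Let $\sigma_R(w)$ be the composite of these isomorphisms.

Multiplying adjacent letters from $S$, or inserting the letter $1$, does not change $\sigma_R(w)$. By (L2) and the uniqueness of restrictions, neither does replacing a pinch by the element of $S$ which it represents. These operations preserve admissibility. By Theorem \ref{groupfacts}$(a)$, we conclude that $\sigma_R(w)=\id$ if $w$ represents $1$. If two words $w,w'$ are admissible at $R$ and represent the same element, we apply this to $w^{-1}w'$ and find $\sigma_R(w)=\sigma_R(w')$.

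Using Lemma \ref{words}, we may therefore define $\sigma(g)=\iota\circ\sigma_R(w)$ for $g\in N_\Gamma(R,R')$, where $w$ is any word for $g$ admissible at $R$. Restrictions are compatible with composition and with the morphisms $\iota$, so $\sigma$ is a functor. It extends $\delta$ and satisfies $\pi\sigma(g)=c_g$. By (L3), every morphism of $\Lk$ has the form $\iota\circ\psi=\sigma(t_\psi)$ for an isomorphism $\psi$. So $\Gamma$ induces $\Lk$.

Next, $N_\Gamma(R)$ is finitely generated for $R\in\Delta$. Indeed, for each $\F$-conjugate $R'$ of $R$ choose $g_{R'}\in\Gamma$ conjugating $R$ to $R'$, with $g_R=1$. By Lemma \ref{words}, $N_\Gamma(R)$ is generated by the elements $g_{aR'a^{-1}}^{-1}\,a\,g_{R'}$, where $a$ is a letter admissible at $R'$.

The subgroup $\theta(R)$ has finite index in $N_\Gamma(R)$, so it is finitely generated too. By Theorem \ref{groupfacts}$(c)$, each of its finitely many non-trivial cosets in $N_\Gamma(R)$ is disjoint from some normal subgroup of finite index in $\Gamma$. Intersecting these subgroups, we find a free normal subgroup $N$ of finite index such that
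$$N\cap N_\Gamma(R)\leq\theta(R)\qquad\text{for all }R\in\Delta.$$

Put $K=\Gamma/N^*$, so that $\F_S(K)=\F$. Let $gN^*\in N_K(R,R')$. By Proposition \ref{smith}, there is $h\in gN\cap N_\Gamma(R,R')$ inducing the same map on $R$. Since $S\cap N=1$, any two elements of $gN\cap N_\Gamma(R,R')$ induce the same map on $R$. They thus differ by an element of $N\cap C_\Gamma(R)\leq\theta(R)$. Hence $\sigma_K(gN^*)=\sigma(h)$ is well defined.

As $N$ is normal, $\sigma_K$ is a functor. Its composite with $\mathcal T_\Delta(\Gamma)\to\mathcal T_\Delta(K)$ is $\sigma$, so it is surjective on morphism sets and extends $\delta$. Finally, $\pi\sigma_K(gN^*)=c_h$ is conjugation by $gN^*$. \hfill$\square$

\begin{theorem}\label{locfinite}
Let $\F$ be a fusion system on a countable locally finite $p$-group $S$. Then $\F=\F_S(K)$ for some locally finite group $K\geq S$.
\end{theorem}

\textit{Proof}. Write $S$ as the union of finite subgroups $1=S_0\leq S_1\leq\cdots$. Let $\F_n$ be the full subcategory of $\F$ on the subgroups of $S_n$. We construct finite groups $K_n\geq S_n$ with $\F_{S_n}(K_n)=\F_n$, and embeddings $K_n\to K_{n+1}$ extending $S_n\to S_{n+1}$. Their union is then the required group.

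Start with $K_0=1$ and suppose that $K_n$ is given. Choose $\Phi$ generating $\F_{n+1}$, and put
$$\Gamma_0=\Gamma(S_{n+1},\Phi),\qquad\Gamma=\Gamma_0*_{S_n}K_n.$$
Then $\Gamma$ is the fundamental group of a finite graph of finite groups with vertex groups $S_{n+1}$ and $K_n$. By Proposition \ref{smith}, it is enough to show that $\F_{S_{n+1}}(\Gamma)=\F_{n+1}$.

Let $R\leq S_{n+1}$ and $g\in N_\Gamma(R,S_{n+1})$. Write $g=a_mb_m\cdots b_1a_0$ in reduced form, with $a_j\in\Gamma_0$ and $b_j\in K_n$. In the tree of the amalgam, $R$ fixes the vertices $\Gamma_0$ and $g^{-1}\Gamma_0$, hence all edges between them. This says that the conjugates of $R$ by $a_0,\ b_1a_0,\ \dots,\ b_m\cdots b_1a_0$ lie in $S_n$ when $m\geq 1$. So $c_g$ is a composite of morphisms of $\F_{S_{n+1}}(\Gamma_0)=\F_{n+1}$ and of $\F_{S_n}(K_n)=\F_n$, as required. \hfill$\square$

\section{Crystallographic groups}

We now restore the Sylow condition without changing the fusion. The idea is that a $p$-group fixes a point of the set $K/S$ exactly when it fixes a point of the affine lattice spanned by $K/S$. Our group will be the stabiliser of a point of this lattice.

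The module sequence used below is a coflasque resolution in the sense of Colliot-Th\'el\`ene and Sansuc \cite{cts}. For $S=1$ and $K$ finite, the result is the theorem of Auslander and Kuranishi \cite{ak} that every finite group is the holonomy group of a flat manifold.

\begin{theorem}\label{lattice}
Let $K$ be a group and $S\leq K$ a locally finite $p$-subgroup. There is an extension $1\to C\to G\to K\to1$ with $C$ free abelian, and a lift of $S$ to a subgroup of $G$, again denoted by $S$, such that\\
$(a)$ $H^1(H,C)=0$ for every finite subgroup $H\leq K$,\\
$(b)$ every finite subgroup of $G$ is conjugate to a subgroup of $S$,\\
$(c)$ $N_G(P,Q)\to N_K(P,Q)$ is surjective for all finite $P,Q\leq S$, so that $\F_S(G)=\F_S(K)$,\\
$(d)$ $G$ is crystallographic if $K$ is finite.
\end{theorem}

\textit{Proof}. Let $\varepsilon\colon\Z[K/S]\to\Z$ be the augmentation. Put $I=\ker\varepsilon$ and $\mathbb A=\varepsilon^{-1}(1)$, and let $x_0\in\mathbb A$ be the trivial coset.

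Choose a $K$-stable subset $\Omega\subseteq I$ which contains a generating set of $I^H$ for every finite $H\leq K$. If $K$ is finite, take $\Omega$ finite. Let $M=\Z[\Omega]\oplus\Z[K]$, a permutation module. Let $\rho\colon M\to I$ send each basis element of $\Z[\Omega]$ to the corresponding element of $I$, and send $\Z[K]$ to zero. For every finite $H\leq K$ we have
\begin{equation}\label{two}
\rho(M^H)=I^H\qquad\text{and}\qquad H^1(H,M)=0.
\end{equation}
The first equation holds by the choice of $\Omega$, and the second by Shapiro's lemma. Put $C=\ker\rho$. The long exact cohomology sequence and \eqref{two} give $(a)$.

The group $M\rtimes K$ acts on $\mathbb A$ by $(m,g)\cdot a=\rho(m)+ga$. Let $G$ be the stabiliser of $x_0$, that is,
$$G=\{(m,g)\in M\rtimes K\mid\rho(m)=x_0-gx_0\}.$$
Since $\rho$ is surjective, $G$ maps onto $K$ with kernel $C$. The subgroup $S$ of the complement $K$ fixes $x_0$, so it lies in $G$. If $K$ is finite, then $C$ has finite rank. Moreover $K$ acts faithfully on $C\supseteq\Z[K]$, so $C$ is self-centralising. This proves $(d)$.

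For $(b)$, let $H\leq G$ be finite, with image $\bar H$ in $K$. We have $H\cap M=1$ and $H^1(\bar H,M)=0$. Hence $H=m\bar Hm^{-1}$ in $M\rtimes K$ for some $m\in M$, and $\bar H$ fixes the point $a=x_0-\rho(m)$ of $\mathbb A$.

Let $q$ be any prime and $U$ a Sylow $q$-subgroup of $\bar H$. The coefficients of $a$ are constant on $U$-orbits in $K/S$, and their sum is $1$. So $U$ fixes a point of $K/S$, which means that $U$ is conjugate into $S$. For $q\neq p$ this forces $U=1$. Thus $\bar H$ is a $p$-group, and it fixes $gx_0$ for some $g\in K$.

Now $a-gx_0\in I^{\bar H}$, so \eqref{two} provides $u\in M^{\bar H}$ with $\rho(u)=a-gx_0$. The element $w=(m+u,g)$ satisfies
$$w\cdot x_0=\rho(m)+\rho(u)+gx_0=x_0,$$
so $w\in G$. Since $u$ centralises $\bar H$, we obtain $w^{-1}Hw=g^{-1}\bar Hg\leq S$.

For $(c)$, let $g\in N_K(P,Q)$. The group $gPg^{-1}$ fixes both $x_0$ and $gx_0$. By \eqref{two}, there is $u\in M$ fixed by $gPg^{-1}$ with $\rho(u)=x_0-gx_0$. Then $(u,g)$ lies in $G$ and conjugates $P$ in the same way as $g$. Conversely, an element of $N_G(P,Q)$ induces the same map on $P$ as its image in $K$, because $S$ embeds in $K$. \hfill$\square$\\

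\textit{Proof of Theorem $\ref{main}$}. Lemma \ref{words} and Proposition \ref{smith} give a finite group $K\geq S$ with $\F_S(K)=\F$. Apply Theorem \ref{lattice} to $K$. \hfill$\square$\\

\textit{Proof of Theorem $\ref{infinite}$}. Apply Theorem \ref{lattice} to the group $K$ of Theorem \ref{locfinite}. A finitely generated subgroup of $G$ has finite image in $K$, so it is virtually abelian. \hfill$\square$\\

\textit{Proof of Theorem $\ref{linking}$}. Apply Theorem \ref{lattice} to the group $K$ of Theorem \ref{finitelinking}. By part $(c)$, the composite $\sigma\colon\mathcal T_\Delta(G)\to\mathcal T_\Delta(K)\to\Lk$ is surjective on morphism sets. So $G$ induces $\Lk$.

Let $P$ be centric. By (L1) and (L4), we have $\theta(P)\leq C_G(P)$, $\sigma(C_G(P))=\delta(Z(P))$ and $Z(P)\cap\theta(P)=1$. Hence $C_G(P)=Z(P)\times\theta(P)$.

If $y\in\theta(P)$ has finite order, then $P\langle y\rangle$ is conjugate into $S$. Since $P$ is centric, this gives $y\in Z(P)$, so $y=1$. Finally, suppose that $g,g'\in N_G(P,Q)$ satisfy $\sigma(g)=\sigma(g')$. Then $g^{-1}g'\in C_G(P)$. As $\sigma(g)$ is a monomorphism, $g^{-1}g'\in\theta(P)$. \hfill$\square$\\

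Replacing the lattice by a torus produces algebraic groups. The next result applies to $E=\mathbb F_p((t))$, and for odd $p$ to $E=\mathbb Q$ and $E=\mathbb Q_2$.

\begin{cor}\label{local}
Let $E$ be a field with a discrete valuation such that $E^\times$ has no element of order $p$. For every fusion system $\F$ on a finite $p$-group $S$, there is a linear algebraic group $\mathbf G$ over $E$, with identity component a split torus, such that $S$ is a Sylow $p$-subgroup of $\mathbf G(E)$ and $\F=\F_S(\mathbf G(E))$.
\end{cor}

\textit{Proof}. Take $K$ finite with $\F_S(K)=\F$, and keep the notation from the proof of Theorem \ref{lattice}. Write $E^\times=U\times\langle t\rangle$, where $U$ is the kernel of the valuation. Define
$$\mathbf G=\{(m,g)\in(M\otimes\mathbb G_m)\rtimes K\mid\rho(m)=(x_0-gx_0)\otimes t\}.$$
The map $\rho$ splits as a map of abelian groups. So $\mathbf G^\circ=C\otimes\mathbb G_m$ and $\mathbf G(E)=(C\otimes U)\rtimes G$.

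The group $C\otimes U$ has no element of order $p$. The localisation $U_{(p)}$ is torsion-free, hence flat over $\Z$. For every $p$-subgroup $P\leq K$ we therefore have
$$H^1(P,C\otimes U)=H^1(P,C\otimes U_{(p)})=H^1(P,C)\otimes U_{(p)}=0.$$
It follows that every finite $p$-subgroup of $\mathbf G(E)$ is conjugate into $G$, and thus into $S$. As $G$ is a retract of $\mathbf G(E)$, the two groups have the same fusion system on $S$. \hfill$\square$

\section{Blocks}

In this section, $\F$ and $G$ are as in Theorem \ref{main}, and $k$ is a field of characteristic $p$.

\begin{lemma}\label{idem}
If all finite subgroups of a group $H$ are $p$-groups, then $0$ and $1$ are the only central idempotents of $kH$.
\end{lemma}

\textit{Proof}. The support of a central idempotent $e$ generates a finitely generated group $H_0$ with finite conjugacy classes. By Theorem \ref{groupfacts}$(d)$, $H_0$ has a finite normal subgroup $T$ with free abelian quotient. As $T$ is a $p$-group, the kernel of $kH_0\to k[H_0/T]$ is nilpotent. The image is a domain, so $e\in\{0,1\}$. \hfill$\square$\\

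\textit{Proof of Theorem $\ref{blocks}$}. $(a)$ By Lemma \ref{idem}, the only block of $kG$ is $b=1$, and the same holds for every $kC_G(Q)$. Hence the $b$-Brauer pairs are the pairs $(Q,1)$ with $Q$ a finite subgroup of $G$. Every subgroup of a finite $p$-group is subnormal, so $(Q,1)\leq(R,1)$ if and only if $Q\leq R$. The claim now follows from Theorem \ref{main}.

$(b)$ Choose a $G$-invariant triangulation of $\mathbb R^n$ in which each simplex is fixed pointwise by its stabiliser. For example, take the barycentric subdivision of the Voronoi tiling of an orbit. This gives an exact sequence
$$0\to C_n\to\dots\to C_0\to k\to0$$
of chain groups. Each $C_i$ is a sum of modules $k[G/P]$ with $P$ finite, and hence conjugate into $S$.

The finite group $S$ fixes a point of $\mathbb R^n$, and therefore a vertex. The linear contraction to this vertex is $S$-equivariant. By equivariant cellular approximation, the sequence splits over $kS$. Tensoring it with a $kG$-module gives a resolution as required for $Q=S$, and hence for every conjugate of $S$.

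Conversely, suppose that the trivial module $k$ has such a resolution for $Q$. Restrict it to $S$, and put $\mathcal X=\{S\cap gQg^{-1}\mid g\in G\}$. The resolution splits over every $R\in\mathcal X$. By the Mackey formula, each term $V$ of the resolution is projective relative to $\mathcal X$. Thus $\id_V=\sum_{R\in\mathcal X}\tr_R^S(f_R)$ for suitable $kR$-endomorphisms $f_R$ of $V$.

Let $V$ be the leftmost term, and let $r_R$ be a $kR$-linear retraction of the injection leaving $V$. Then $\sum_R\tr_R^S(f_Rr_R)$ is a $kS$-linear retraction. The cokernel of the injection is a summand of the next term, so we can repeat the argument. In the end we find that $k$ is projective relative to $\mathcal X$. This means that $1=\sum_{R\in\mathcal X}|S:R|\lambda_R$ with $\lambda_R\in k$, so $S\in\mathcal X$. Since $|Q|\leq|S|$, the subgroup $Q$ is conjugate to $S$. \hfill$\square$\\

For saturated systems, the blocks of centralisers behave as they do in finite groups.

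\begin{prop}
Let $\F$ be saturated and $Q\leq S$ fully centralised. Then $(C_S(Q),1)$ is a maximal Brauer pair for the unique block of $kC_G(Q)$, all maximal pairs are conjugate to it, and its fusion system is $C_\F(Q)$.
\end{prop}

\textit{Proof}. Let $R\leq C_G(Q)$ be finite, and choose $g\in G$ with $gQRg^{-1}\leq S$. Since $Q$ is receptive, the isomorphism $c_g^{-1}\colon gQg^{-1}\to Q$ extends in $\F$ to $gQRg^{-1}$. Let $h\in G$ induce the extension. Then $hg$ centralises $Q$ and conjugates $R$ into $C_S(Q)$. So $C_S(Q)$ is a Sylow $p$-subgroup of $C_G(Q)$.

The fusion system of $C_G(Q)$ on $C_S(Q)$ is $C_\F(Q)$ by the definition of the latter. Now argue as for Theorem \ref{blocks}$(a)$. \hfill$\square$\\

Suppose now that $p$ is odd, and take $E=\mathbb Q_2$ in Corollary \ref{local}. Then $C\otimes U$ is an open normal pro-$2$ subgroup of $\mathbf G(\mathbb Q_2)$ with quotient $G$. Averaging over this subgroup exhibits the category of $kG$-modules as a direct factor of the category of smooth $k$-representations of $\mathbf G(\mathbb Q_2)$. This factor contains the trivial representation and is indecomposable by Lemma \ref{idem}, so it is the principal block. In this sense every fusion system at an odd prime belongs to the principal block of a reductive $2$-adic group.

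\section{Dimension and the Parker--Semeraro systems}

\textit{Proof of Theorem $\ref{sharp}$}. $(a)$ Suppose that $G$ is soluble, with derived series $G^{(i)}$. Put $Q=O_p(\F)$ and $D=C_S(Q)$. Every morphism of $\F$ extends to one which maps $Q$ onto itself, so $D$ and $Z(Q)$ are strongly closed. Since $\F$ is exotic, Theorem \ref{fusionfacts}$(c)$ gives $D\not\leq Q$.

Choose $i$ maximal with $D\cap G^{(i)}\not\leq Q$, and put $T=(D\cap G^{(i)})Z(Q)$. The subgroup $D\cap G^{(i)}$ is strongly closed because $G^{(i)}\unlhd G$. Extending morphisms over $Q$ once more shows that $T$ is strongly closed. Moreover,
$$[T,Z(Q)]=1\qquad\text{and}\qquad[T,T]\leq D\cap G^{(i+1)}\leq D\cap Q=Z(Q).$$
By Theorem \ref{fusionfacts}$(b)$, $T$ is normal in $\F$. Hence $T\leq Q$, a contradiction.

$(b)$ The subgroup $C_S(A)=S\cap C_G(A)$ is strongly closed, so the second assertion follows from the first. Suppose that $S\leq C_G(A)$. The group $C_G(A)$ is finitely generated and its centre has finite index. By Theorem \ref{groupfacts}$(d)$, its elements of finite order form a finite subgroup $W$. Then $W\unlhd G$ and $S\in\syl_p(W)$.

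Since $W\cap SA=S$, we have $\F_S(G/A)=\F$. Replacing $G$ by $G/A$, we may assume that $G$ is finite, retaining only that $W\unlhd G$, $S\in\syl_p(W)$ and $\F_S(G)=\F$.

By the Frattini argument, $G=WN_G(S)$. So $B=WC_G(S)$ is normal in $G$, and $G/B$ is a quotient of $\out_\F(S)$. By saturation, $G/B$ is a $p'$-group. Choose $H\geq W$ minimal with $HB=G$. Then $(H\cap B)/W$ lies in the Frattini subgroup of $H/W$. Every prime dividing the order of a finite group divides the order of its Frattini quotient, so $H/W$ is a $p'$-group. Thus $S\in\syl_p(H)$. Finally, $G=HC_G(S)$ gives $\F_S(H)=\F$. So $\F$ is realisable, a contradiction. \hfill$\square$\\

These results attach a numerical measure of exoticity to a saturated fusion system.

\begin{defi}
For a saturated fusion system $\F$ on $S$, let $d(\F)$ be the least $n$ such that $\F=\F_S(G)$ for a group $G$ with Sylow $p$-subgroup $S$ and a normal subgroup $\Z^n$ of finite index.
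\end{defi}

\begin{cor}
The number $d(\F)$ is always finite, and it is zero if and only if $\F$ is realisable. For each $n$ there are, over all primes, only finitely many isomorphism classes of reduction simple exotic systems with $d(\F)\leq n$.
\end{cor}

\textit{Proof}. Finiteness is Theorem \ref{main}, and the case $d(\F)=0$ is the definition of realisability. For the last assertion, $S$ embeds in $\gl_n(\Z)$ by Theorem \ref{sharp}$(b)$. The finite subgroups of $\gl_n(\Z)$ have bounded order, since they embed in $\gl_n(\mathbb F_3)$. \hfill$\square$

\begin{cor}
Let $\F$ be one of the $27$ exotic Parker--Semeraro systems on a Sylow $7$-subgroup $S$ of $G_2(7)$. Then $\F$ is the fusion system of a block of a crystallographic group, and $294\leq d(\F)<\infty$.
\end{cor}

\textit{Proof}. Theorems \ref{main} and \ref{blocks} give everything except the lower bound. By \cite[Lemma 4.5]{serwene}, $\F$ is reduction simple. Hence $S$ has a faithful rational representation of degree $d(\F)$, by Theorem \ref{sharp}$(b)$.

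The group $S$ contains an extraspecial subgroup of order $7^5$, see \cite{ps}. A faithful rational character of this subgroup has an irreducible constituent of degree $49$, and it contains all six Galois conjugates of that constituent. Therefore $d(\F)\geq6\cdot49=294$. \hfill$\square$

\end{document}
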